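# Edge charge and an exclusion principle for edge states in the super-lattice Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a bulk-edge correspondence for bosons in a one-dimensional lattice with alternating tunneling rates. It holds for every repulsion $U>0$, without an occupation cutoff, and up to the tip of every Mott lobe. Its only hypothesis is a plateau of the bulk density. The charge bound to an open end is exponentially localized and equals the many-body Berry phase divided by $2\pi$, modulo integers. As a function of the chemical potential it rises in steps of exactly one, so an edge level never takes up two bosons. A Berry phase $\pi$ forces a localized level through the whole gap when a bond is weakened, which restores a mid-gap state without chiral symmetry. The integer part of the charge is not topological. At filling $n=1/2$ we prove that a state of charge $\pm1/2$ is stable under explicit conditions, while at higher half-integer filling the charge can be $-n$. The quantization extends to a potential step between two Mott phases.

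---

The Su-Schrieffer-Heeger (SSH) chain [1] is the standard example of a bulk invariant that dictates the physics at a boundary. Bosonic versions have been realized with optical super-lattices and Rydberg atoms [2]. For soft-core bosons, chiral symmetry is absent and only inversion, which an edge breaks, protects the invariant. Grusdt, Höning and Fleischhauer [3] studied this situation in the super-lattice Bose-Hubbard model (SL-BHM). From numerics and a half-pump argument they concluded that a hole or a particle edge state, of charge $\mp1/2$, is stable as long as the half-filled Mott insulator (MI) is gapped. Similar edge charges were later found numerically in related models [4].

For band insulators the fractional part of the edge charge follows from the surface charge theorem [5]. Pletyukhov *et al.* [6] extended the quantization to interacting chains, taking as input the principle that local perturbations act locally. Tada and Oshikawa [7] related a non-trivial index to the absence of a unique gapped state of the open system at nominal filling. Tasaki's rigorous theory [8] yields gapless edge excitations for fermions with particle-hole symmetry. These works start from a spectral gap or from locality, and they do not limit the number of bosons in an edge level.

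Here we derive localization and quantization from a density plateau alone, and we show that bosonic edge levels obey an exclusion principle. We then use this principle to examine the $\pm1/2$ rule of Ref. [3].

We consider the grand-canonical Hamiltonian

$$\hat K=\sum_{ij}h_{ij}\,a_i^\dagger a_j+\frac U2\sum_j \hat n_j(\hat n_j-1),\qquad U>0,\tag{1}$$

with $h_{jj}=v_j-\mu$. In the SL-BHM, $v_j=0$ and $-h_{j,j+1}$ alternates between $t_1>t_2>0$. We also allow potentials $v_j\ge0$ and weakened bonds, and we put $t=t_1+t_2$. Deleting one bond from a ring of even length $L$ gives an open chain with dimerization $X=\mathrm I$ or $\mathrm{II}$. The deleted bond has tunneling $t_{\rm I}=t_2$ or $t_{\rm II}=t_1$.

On a connected lattice, the $N$-particle ground state $\psi_N$ of $\hat H=\hat K+\mu\hat N$ is unique and has positive amplitudes. Its energy is $E_N$, and we call $\lambda_N=E_N-E_{N-1}$ the *levels*. Let $\Omega_L$ be the ground-state energy of $\hat K$ and $\omega=\lim\Omega_L/L$. A *lobe* is a maximal interval $(\mu_-,\mu_+)$ on which $-\omega'(\mu)=n$, with $2n$ a positive integer. Its width is $\Delta$. The excess charge per end of an open chain is

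$$Q_{X,L}(\mu)=\tfrac12\,[N(\mu)-nL].\tag{2}$$

The following statements hold in every lobe.

**(A)** Large rings have a non-degenerate ground state at $N=nL$ for every flux through a bond $t_X$. Its Berry phase $\nu_X\in\{0,\pi\}$ is independent of $L$, and $\nu_{\rm II}-\nu_{\rm I}\equiv2\pi n$. In the whole MI region connected to decoupled dimers, $\nu_{\rm I}=0$.

**(B)** The $Q_{X,L}$ converge to a non-decreasing step function $Q_X$ away from its steps, which can accumulate only at $\mu_\pm$, and

$$Q_X(\mu)\equiv\nu_X/2\pi\pmod 1 .\tag{3}$$

The excess density is exponentially localized at the ends. The gap of $\hat K$ tends to the distance from $\mu$ to the nearest step or lobe boundary.

**(C)** Every step of $Q_X$ has height exactly one.

**(D)** Let $\nu_X=\pi$, let $\mu$ be any point of the lobe that is not a step, and reconnect the ends with tunneling $st_X$. For all large $L$ there is an $s$, bounded away from 0 and 1, at which a level localized at this link equals $\mu$.

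**(E)** For $n=1/2$ and $\nu_{\rm II}=\pi$, at least one of the values $Q_{\rm II}=\pm1/2$ is taken on an interval of $\mu$ whenever

$$\Delta>\min\{t_1/3,\ (\mu_-+t_1+2t_2)/2\}.\tag{4}$$

For each $n=3/2,5/2,\dots$ there are couplings with $\nu_{\rm II}=\pi$ for which $Q_{\rm I}=0$ and $Q_{\rm II}=-n$ on all but an arbitrarily small fraction of the lobe.

We begin with auxiliary bulk estimates, which we derive to keep the argument self-contained. Constants $C,c>0$ do not depend on system size and are uniform on compact parts of the lobe.

Any ground state satisfies $\langle a_j^\dagger[\hat K,a_j]\rangle\ge0$. At the site of largest density $m$ this gives $U(m^2-m)\le(\mu+t)m$. Hence

$$\langle\hat n_j\rangle\le\bar n=1+\max(\mu+t,0)/U .\tag{5}$$

Deleting a bond therefore raises $\Omega$ by an amount between $0$ and $2t\bar n$. By sub- and superadditivity, $\omega$ exists, open chains obey $\Omega_L\ge L\omega$, and both chains and rings obey $|\Omega_L-L\omega|\le C$. Inserting this in $\Omega_L(\mu_\pm)\le\Omega_L(\mu)-(\mu_\pm-\mu)N(\mu)$ yields

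$$|N(\mu)-nL|\le C.\tag{6}$$

Next we compare two systems $\hat K,\hat K'$ with the same $U$. Their matrices $h,h'$ must be real with non-positive off-diagonal entries, but need not be symmetric. Put $W_{ij}=|h_{ij}-h'_{ij}|$. At inverse temperature $\beta$, let $G_{ij}(\tau)=\langle a_i(\tau)a_j^\dagger\rangle\ge0$ for $0\le\tau<\beta$, extended periodically, and let $\chi=\int_0^\beta G\,d\tau$. With $*$ denoting convolution in $\tau$, we claim the entrywise bounds

$$|G-G'|\le G'*WG,\qquad |\chi-\chi'|\le\chi'W\chi .\tag{7}$$

For a function $F$ of the occupations in a set $S$, with $|F|\le1$, we also claim

$$|\langle F\rangle-\langle F\rangle'|\le4\sum_{j\in S}(G'*WG)_{jj}(0).\tag{8}$$

The proof uses path switching for pairs of dimer coverings [9]. Cutting the path at a first marked edge is also how Simon-Lieb inequalities for dimers are obtained [10].

Let $B,B'$ be non-negative matrices with unit diagonal. The permanent $\operatorname{per}B$ is the total weight of perfect matchings between rows and columns. Let $g_{xy}$ be the weight of the matchings that miss only column $x$ and row $y$, divided by $\operatorname{per}B$. Split each entry into a common edge of weight $\min(B,B')$ and a *surplus* edge of weight $w=|B-B'|$, which belongs to the matrix with the larger entry.

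Superpose a $B$-matching that misses $(x,y)$ and a perfect $B'$-matching. Their union contains an alternating path from column $x$ to row $y$. If this path has no surplus edge, exchanging the matchings along it preserves the weight, so such terms cancel in $g_{xy}-g'_{xy}$.

Otherwise, follow the path from $x$ to its first surplus edge, in row $r$ and column $c$. Delete that edge and exchange the matchings on the part already traversed. Whichever matching held the edge, the $B'$-matching now misses $(x,r)$ and the $B$-matching misses $(c,y)$. The map is injective, because one undoes it by exchanging the path starting at $x$ and restoring the edge. The uncancelled part of $g_{xy}$ is thus at most $(g'wg)_{xy}$. Following the path from $y$ gives the same bound for the uncancelled part of $g'_{xy}$. Therefore

$$|g-g'|\le g'wg .\tag{9}$$

For two perfect matchings, exchange all alternating cycles that contain a diagonal edge $(x,x)$ from a given set. This is a weight-preserving involution unless one of these cycles has a surplus edge. Deleting $(x,x)$ from such a cycle leaves one of the uncancelled terms just estimated. So the exception has probability at most $2\sum_x(g'wg)_{xx}$.

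To apply this to Eq. (1), give every site $M$ slots. Divide $\beta$, taken to be a multiple of $1/U$, into steps $\epsilon=1/(MU)$, and put $A=1-\epsilon h\ge0$. Besides its unit diagonal, let $B$ have an entry $A_{ij}/M$ from each slot of site $j$ to each slot of site $i$ one step later. Matchings are then world lines that never share a slot, and diagonal edges mark empty slots. Since $m$ bosons in the uniform superposition of $M$ slots avoid each other with probability $\prod_{k<m}(1-k/M)$,

$$\operatorname{per}B=\operatorname{Tr}\,[\Gamma(A)\Lambda]^{\beta/\epsilon},\qquad \Lambda=\prod_j\prod_{k<\hat n_j}(1-k/M),$$

where $\Gamma(A)$ applies $A$ to every particle. In each number sector, $\Gamma(A)\Lambda=1-\epsilon\hat K+O(\epsilon^2)$. The bound $\Lambda\le\exp[-\epsilon U\sum_j\hat n_j(\hat n_j-1)/2]$ gives dominated convergence as $M\to\infty$.

Deleting a column or a row and summing over its slots replaces one $\Lambda$ by $\sqrt M a_i\Lambda$ or $\sqrt M\Lambda a_j^\dagger$. Doing both at equal times gives $Ma_i\Lambda a_j^\dagger$. By symmetry among the slots, $g_{xy}$ summed over the slots of either argument converges to $G_{ij}(\tau_x-\tau_y)$. The entries of $w$ are $\epsilon W_{ij}/M$, so Eq. (9) becomes Eq. (7). The involution interchanges the occupations of the two systems on $S$, which proves Eq. (8).

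The same representation orders the levels. Superpose a perfect matching and one that misses two rows and two columns. Exchange the path from the first missing column, which ends at one of the two missing rows. Applied to world lines that begin and end on site 1 of an open time interval, this injection gives

$$z_{N+1}z_{N-1}\le2z_N^2,\qquad z_N=\langle0|a_1^Ne^{-\beta\hat H}a_1^{\dagger N}|0\rangle .$$

Letting $\beta\to\infty$ shows $\lambda_N\le\lambda_{N+1}$. So $N(\mu)$ counts the levels below $\mu$, and by Eq. (6) a compact part of the lobe contains a bounded number of them.

It also controls neutral excitations. Obtain $B'$ by multiplying the steps that leave site $j$ at time zero by $y_j\in(0,1]$. This inserts $Y=\prod_jy_j^{\hat n_j}$, and $g'\le g/\langle Y\rangle$. The involution then gives

$$|\langle F(\tau)Y\rangle-\langle F\rangle\langle Y\rangle|\le4\operatorname{tr}[G(\tau)G(-\tau)].$$

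For $\lambda_N<\mu<\lambda_{N+1}$ and $\beta\to\infty$, the right side decays as $e^{-\tau(\lambda_{N+1}-\lambda_N)}$. The vectors $Y\psi_N$ span the $N$-particle sector, as do the $F\psi_N$. Hence the gap within this sector obeys

$$\gamma_N\ge\lambda_{N+1}-\lambda_N .\tag{10}$$

The gap of $\hat K$ is therefore the distance $\delta$ from $\mu$ to the nearest level. From here on $\beta=\infty$, and averages are taken with $\delta>0$.

Equation (7) provides a *stability criterion*. Suppose $\hat K'$ has a unique ground state and $\chi'W$ has spectral radius below one. Along the linear interpolation from $\hat K'$ to a connected $\hat K$, the matrix $\chi\le(1-\chi'W)^{-1}\chi'$ stays bounded as $\beta\to\infty$. At a level it would grow like $\beta$. So no level meets $\mu$, and the two ground states have the same particle number.

Equation (7) also gives exponential decay by the Combes-Thomas method [11]. Let $v=0$, $\mu\ge-t$ and $a_f=\sum_j f_ja_j$ with a real unit vector $f$. Then

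$$f^T\chi f\le\delta^{-2}\langle[a_f,[\hat K,a_f^\dagger]]\rangle\le c_0\delta^{-2},\qquad c_0=2t+2U\bar n .$$

Conjugating $h$ with the diagonal matrix $e^{|j-k|/\xi}$, for fixed $k$, conjugates $\chi$ in the same way and has $\|W\|\le t(e^{1/\xi}-1)$. Choosing $\xi$ so that $\|\chi\|\|W\|\le1/2$, we find

$$\chi_{jk}\le2c_0\delta^{-2}e^{-|j-k|/\xi},\qquad \xi^{-1}=\ln\!\Big(1+\frac{\delta^2}{2tc_0}\Big).\tag{11}$$

Finally, the usual double-commutator estimate reads

$$\operatorname{Var}\sum_j\phi_j\hat n_j\le\frac{t\bar n}{\gamma_N}\sum_j(\phi_{j+1}-\phi_j)^2 .\tag{12}$$

We now turn to the ring and its topological invariant. Put $\hat R=L^{-1}\sum_j(j-\frac{L+1}2)\hat n_j$. Any fixed interval in the lobe contains a level-free subinterval whose length is independent of $L$. There the twisted state $e^{2\pi i\hat R}\psi_N$ has excess energy $O(1/L)$ [12], so by Eq. (10) it is not orthogonal to $\psi_N$. Translation by two sites multiplies the overlap by $e^{\pm4\pi iN/L}$. Thus $2N/L$ is an integer, and Eq. (6) forces $N=nL$.

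Applying this near both ends of the lobe shows that large rings have no level in any given compact part of it. All sites are equivalent, so $\langle\hat n_j\rangle=n$.

Spreading a flux $\theta$ evenly over the bonds gives

$$\hat H_\alpha=\hat H+(1-\cos\alpha)\hat T+\sin\alpha\,\hat J,\qquad \alpha=\theta/L,$$

where $-\hat T$ is the hopping term, $\|\hat T\|\le tN$, and $\hat J$ is the current. Taking moduli of amplitudes shows $\hat H_\alpha\ge E_N$ for every $\alpha$. The choice $\alpha=\pm L^{-1/2}$ gives $\pm\hat J\le C\sqrt L(\hat H-E_N+t)$. For $|\theta|\le2\pi$ it follows that

$$\pm(\hat H_\alpha-\hat H)\le CL^{-1/2}(\hat H-E_N+t).$$

So the gap persists, and the overlap of the ground state with $\psi_N$ tends to one in modulus, uniformly in $\theta$.

Now place the flux on the bond $(L,1)$. Following Hatsugai [13], choose the ground state $\psi(\theta)$ smooth and invariant under reflection combined with complex conjugation, with $\psi(0)=\psi_N$. The Berry connection then vanishes, and $\psi(2\pi)=e^{i\nu}\psi_N$ with $e^{i\nu}=\pm1$. The vector $e^{i\theta\hat R}\psi(\theta)$ is the ground state of $\hat H_\alpha$. Its overlap with $\psi_N$ is real and continuous, so it stays near $+1$. Hence $\langle e^{2\pi i\hat R}\rangle=e^{i\nu}+o(1)$, which is Resta's formula [14].

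These bulk properties hold locally in any environment. Suppose a system agrees with the SL-BHM on a long stretch of even length, with the local chemical potential in a lobe. For $\hat K'$, cut out the stretch and close it into a ring. Then $W$ consists of at most three bonds. Using $G\le\bar n+1$ together with Eqs. (7), (8) and (11), we obtain

$$|\langle\hat n_j\rangle-n|\le Ce^{-d_j/\xi},\qquad|\langle F\rangle-\langle F\rangle_{\rm ring}|\le C\sum_{j\in S}e^{-d_j/\xi},\tag{13}$$

where $d_j$ is the distance to the ends of the stretch. Here $\xi$ is that of the ring, so it is unaffected by edge levels close to $\mu$.

Let $\hat N_b=\sum_jf_j\hat n_j$ be the smoothed number of particles to the left of the bond $(b,b+1)$. The weight is $f_j=\frac12-(j-b-\frac12)/2\ell$, truncated to $[0,1]$. The operator $e^{2\pi i\hat N_b}$ is the local twist used in Ref. [8]. It involves only the $2\ell$ sites of the ramp, so it is also defined on a ring.

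Center it on the bond $(L,1)$ of a ring with $L\ge4\ell$. Its product with $e^{2\pi i\hat R}$ is $\exp(2\pi i\sum_j\phi_j\hat n_j)$, where $\phi$ is odd under reflection and $\sum_j(\phi_{j+1}-\phi_j)^2\le C/\ell$ around the ring. The exponent has mean zero and, by Eq. (12), variance $O(1/\ell)$. Together with Eq. (13) this proves

$$\langle e^{2\pi i\hat N_b}\rangle\to e^{i\nu_b}\qquad(\ell\to\infty),\tag{14}$$

uniformly over all systems that are unperturbed on the $4\ell$ sites around the bond. Here $\nu_b$ is the Berry phase of that bond in the ring of $4\ell$ sites. Applying Eq. (14) to longer rings shows that $\nu_b$ is independent of size.

We can now treat open boundaries. By reflection symmetry,

$$Q_{X,L}=\sum_{j\le L/2}(\langle\hat n_j\rangle-n)\in\tfrac12\mathbb Z .$$

Let $\mu$ lie at least $L^{-1/3}$ from all levels of the chain of length $L$. Within a compact part of the lobe, this excludes a set of measure $O(L^{-1/3})$. Compare a chain of length $L'>L$ with the same chain cut after site $L$. By Eqs. (7) and (11), the densities at $j\le L/2$ differ by at most $CL^{2/3}e^{-cL^{1/3}}$. The sites $L/2<j\le L'/2$ contribute exponentially little, by Eq. (13). For large $L$ the two charges differ by less than $1/2$ and are therefore equal.

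The bounded monotone functions $Q_{X,L}$ thus converge in measure, and hence at every continuity point of the limit. Away from the steps, large chains have no levels. Levels do approach every step, and also $\mu_\pm$, beyond which the bulk density changes. With Eq. (10), this gives the gap stated in (B).

Away from the steps, Eq. (12) gives $\operatorname{Var}\hat N_b\le C/\ell$. For $b=2\ell$ or $2\ell+1$ and large $L$, Eq. (13) gives $\langle\hat N_b\rangle=nb+Q_X+O(e^{-\ell/\xi})$. An even bond has the type of the deleted one, so Eq. (14) yields Eq. (3). An odd bond yields $\nu_{\rm II}-\nu_{\rm I}\equiv2\pi n$.

Since $\|\chi\|$ is bounded uniformly in $L$, the stability criterion shows that small changes of $t_1,t_2,\mu$ leave $N$ unchanged for all large $L$. The lobe therefore persists, and $\nu_X$ is constant on connected MI regions. This proves (A) and (B), apart from the value $\nu_{\rm I}=0$ near decoupled dimers, which is obtained below.

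Edge levels have localized orbitals. Suppose $\lambda_N<\lambda_{N+1}$, with $\lambda_{N+1}$ in the lobe, and let $\mu$ approach $\lambda_{N+1}$ from below. Then $(\lambda_{N+1}-\mu)\chi\to uu^T$, where $u_j=\langle\psi_N|a_j|\psi_{N+1}\rangle\le\sqrt{\bar n}$. The stability criterion must fail for the shift of $\mu$ to $\lambda_{N+1}$, so $(\lambda_{N+1}-\mu)\|\chi\|\ge1$. Comparison with the ring in Eq. (7) gives $u\le\chi'Wu$. Hence

$$\sum_ju_j^2\ge1,\qquad 0<u_j\le Ce^{-d_j/\xi}.\tag{15}$$

The same holds for a level approached from above. By reflection symmetry, there is an $r_0$ independent of $L$ with $\max_{j\le r_0}u_j\ge c$.

To prove the exclusion principle (C), suppose $Q_X$ jumps at $\mu_e$ by an integer $k\ge2$. The adjacent plateaus have particle numbers $N_1$ and $N_2=N_1+2k$, and all levels between them tend to $\mu_e$. Let $u$ and $\tilde u$ be the orbitals of the first and last of these levels.

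Take two copies of the chain at $\mu=\mu_e$, with Hamiltonian $\mathcal K=\hat K\otimes1+1\otimes\hat K-2\Omega_L\ge0$. Let $\Phi$ and $\Phi'$ be the normalized symmetrizations of

$$\psi_{N_1}\otimes\psi_{N_2}\qquad\text{and}\qquad\psi_{N_1+1}\otimes\psi_{N_2-1}.$$

Both are eigenvectors of $\mathcal K$ whose energies tend to zero.

In the spirit of Ginibre's duplicated variables [15], introduce $p=(a+a')/\sqrt2$ and $q=i(a-a')/\sqrt2$ on each site, where $a'$ acts on the second copy. The hopping keeps its form, and the interaction becomes

$$\frac U4\big(p^{\dagger2}p^2+q^{\dagger2}q^2\big)+U\hat n_p\hat n_q-\frac U4\big(p^{\dagger2}q^2+q^{\dagger2}p^2\big).\tag{16}$$

All off-diagonal elements in the $(p,q)$ occupation basis are non-positive. Exchange of the copies is $(-1)^{\hat N_q}$, so $\Phi$ and $\Phi'$ are real in this basis. Because $U>0$, the last term converts pairs. On any connected set of sites, the Hamiltonian is then irreducible at fixed total number and fixed parity of $N_q$.

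The matrix $P=e^{-\tau\mathcal K}$ has non-negative entries and norm one. For $\Psi=\Phi+i\Phi'$ we have

$$\sum_{xy}P_{xy}|\bar\Psi_x\Psi_y|\le2,\qquad \sum_{xy}P_{xy}\operatorname{Re}\bar\Psi_x\Psi_y\to2 .$$

The triangle inequality for the plane vectors $(\operatorname{Re},|\operatorname{Im}|)$ then implies, at fixed $\tau$,

$$\sum_{xy}P_{xy}\,|\Phi_x\Phi'_y-\Phi'_x\Phi_y|\to0\qquad(L\to\infty).\tag{17}$$

Let $O$ be a fixed operator on the first $r$ sites that conserves the total number and commutes with the exchange. Assume that $\|O^\dagger\Phi\|$ and $\|O^\dagger\Phi'\|$ are bounded. We claim

$$\langle\Phi|O|\Phi'\rangle-\langle\Phi'|O|\Phi\rangle\to0 .\tag{18}$$

To see this, let $\mathcal K_0$ be $\mathcal K$ without the bond $(r,r+1)$. Entrywise, $0\le e^{-\tau\mathcal K_0}\le P$, so $\mathcal K_0\ge0$. By Eq. (5) its mean in $\Phi$ and $\Phi'$ is bounded. Let $\Pi$ project on at most $m$ particles in the first $r$ sites. Replacing $O$ by $O\Pi e^{-\tau\mathcal K_0}$ changes each term of Eq. (18) by at most $C(\sqrt\tau+\sqrt{r/m})$.

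Now $e^{-\tau\mathcal K_0}$ factorizes across the cut. Its left factor has strictly positive entries in each of the finitely many irreducible blocks kept by $\Pi$, and $O$ preserves these blocks. So the entries of $O\Pi e^{-\tau\mathcal K_0}$ are bounded in modulus by $C(O,m,\tau)P_{xy}$, independently of $L$. Applying Eq. (17), and then letting $m\to\infty$ and $\tau\to0$, proves Eq. (18).

We choose

$$O=D\otimes a_j^\dagger+a_j^\dagger\otimes D,\qquad D=e^{i\theta\hat N_b}a_i=a_i\,e^{i\theta(\hat N_b-1)},$$

with site indices $i,j\le r_0\le\ell$ and $b=2\ell$. Since $N_2-N_1\ge4$, the two terms in Eq. (18) are

$$\langle\psi_{N_1}|D|\psi_{N_1+1}\rangle\,\tilde u_j\qquad\text{and}\qquad\langle\psi_{N_2-1}|D|\psi_{N_2}\rangle\,u_j .$$

In the gapped states $\psi_{N_1}$ and $\psi_{N_2}$, the variance of $\hat N_b$ is $O(1/\ell)$, and its means differ by $k+O(e^{-\ell/\xi})$. Equation (18) therefore becomes

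$$\limsup_{L\to\infty}\big|u_i\tilde u_j-e^{i\theta(k-1)}\tilde u_iu_j\big|\le C\ell^{-1/2}.$$

Combining $\theta=0$ with $\theta=\pi/(k-1)$ and letting $\ell\to\infty$ gives $u_i\tilde u_j\to0$ for all $i,j\le r_0$. This contradicts Eq. (15) and proves (C).

Statement (D) is the interacting form of a cutting argument known for band insulators [16]. The levels depend continuously on the link strength $s$. The number below $\mu$ is $nL$ at $s=1$ and $nL+2Q_X$ at $s=0$. By Eq. (3), the difference is odd exactly when $\nu_X=\pi$, and then some level must cross $\mu$. The stability criterion excludes crossings near $s=0$ and $s=1$. The derivation of Eq. (15) applies unchanged and localizes the orbital at the link.

We next address the integer part of the charge. Let $n=1/2$. Restricting the ground state of a much longer ring to $L$ sites gives $\Omega_{X,L}\le L\omega+t_X$, because the omitted bond has energy of modulus at most $2nt_X$. Leaving the end sites empty gives $\Omega_{{\rm II},L}\le\Omega_{{\rm I},L-2}$. Also $-\omega\le(\mu+t)/2$, since the density vanishes below $-t$ and is at most $1/2$ up to $\mu_+$. Hence $\sigma=\Omega_{{\rm II},L}-L\omega$ obeys

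$$0\le\sigma(\mu)\le\min\{t_1,\ \mu+t_1+2t_2\},\qquad\sigma'=-2Q_{{\rm II},L}.\tag{19}$$

Suppose $\nu_{\rm II}=\pi$ and $Q_{\rm II}$ never equals $\pm1/2$. By (C) it cannot jump over these values. So it has a fixed sign and modulus at least $3/2$ throughout the lobe. Integrating Eq. (19) gives both $3\Delta\le t_1$ and $3\Delta\le\mu_-+\Delta+t_1+2t_2$, contrary to Eq. (4).

A condition on the couplings alone follows from the stability criterion, with $\hat K'$ taken at $t_2=0$. A dimer holds one boson for $-t_1<\mu<t_1+U/2-\sqrt{U^2/4+4t_1^2}$. In this range the rows of its $\chi$ sum to the susceptibility of the symmetric mode,

$$\chi_d=\frac1{t_1+\mu}+\frac{U+6t_1-2\mu}{(t_1-\mu)(U+t_1-\mu)-4t_1^2}.$$

An isolated end site has $\chi_e=1/|\mu|$ for $\mu<0$ and $\chi_e=1/\mu+2/(U-\mu)$ for $0<\mu<U$. Suppose

$$t_2\chi_d\,\max(1,t_2\chi_e)<1 .\tag{20}$$

Take the vector that equals 1 on the dimers and lies strictly between $\max(1,t_2\chi_e)$ and $1/(t_2\chi_d)$ on any isolated end sites. The matrix $\chi'W$ strictly reduces each of its components, so its spectral radius is below one. Therefore $\mu$ lies in the $n=1/2$ lobe, with

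$$Q_{\rm I}=0,\qquad Q_{\rm II}=\tfrac12\operatorname{sgn}\mu .$$

The dimer plateau includes positive $\mu$ when $t_1/U<1/3$. Both edge states are thus stable for every such ratio once $t_2$ is small. The perturbative threshold of Ref. [3] tends to $1/4$ in this limit.

The same criterion applies for small $t_2$ on any dimer plateau. It gives $Q_{\rm I}=0$, which completes (A). For fixed $m=2n$ and $U\ll t_1$, the dimer energies are $-mt_1+Um(m-1)/4+O(U^2/t_1)$. The plateau with $m$ bosons then has width close to $U/2$ and lies entirely at negative $\mu$, where the end sites are empty. On any compact part of it, and for small $t_2$, we get $N=n(L-2)$ for dimerization II. Hence $Q_{\rm II}=-n$.

The neighboring plateaus persist as well, so the lobe converges to the dimer plateau as $t_2\to0$. This completes (E). A Berry phase $\pi$ alone therefore cannot imply that the states of charge $\pm1/2$ share the lobe between them, as the half-pump argument would suggest.

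Finally we consider the interface proposed in Ref. [3] for cold-atom experiments. Let a potential step at the bond $(j_0,j_0+1)$ separate an $n=1$ MI on the left from an $n=1/2$ MI on the right. Choose bonds $a<j_0<b$ of the same parity as $j_0$, each surrounded by $4\ell$ sites of flat potential. The interface charge is

$$\hat Q=\hat N_b-\hat N_a-(j_0-a)-(b-j_0)/2 .$$

By Eq. (14), the ground state is an approximate eigenvector of both local twists. Hence

$$\langle e^{2\pi i\hat Q}\rangle\to e^{i(\nu^{(1/2)}-\nu^{(1)})}\qquad(\ell\to\infty),\tag{21}$$

where the two Berry phases refer to the type of bond at the step. In the MI regions connected to decoupled dimers, the limit is $-1$ for a strong bond and $+1$ for a weak one.

As for solitons in the SSH chain [17], the fractional charge is sharp. A single number-resolved image gives a value close to a half-odd integer or to an integer, respectively, with probability tending to one. No gap is needed at the interface, and the rest of the trap may be superfluid.

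In summary, a density plateau of the SL-BHM implies an exponentially localized edge charge at any $U>0$. Its fractional part is fixed by the Berry phase, and it changes by one boson at a time. A non-trivial phase always supports a mid-gap level at a suitably weakened bond. The stability of a state of charge $\pm1/2$ is an additional, energetic property. We have proved it at half filling under Eq. (4) or Eq. (20), and have shown that the charge can be $-n$ in higher lobes. We have not proved it in the remaining small-gap part of the $n=1/2$ phase, nor excluded further shallow levels near $\mu_\pm$. Statements (A)–(D) hold there as well.

**References**

[1] W. P. Su, J. R. Schrieffer and A. J. Heeger, Phys. Rev. Lett. **42**, 1698 (1979).

[2] M. Lohse *et al.*, Nat. Phys. **12**, 350 (2016); S. de Léséleuc *et al.*, Science **365**, 775 (2019).

[3] F. Grusdt, M. Höning and M. Fleischhauer, Phys. Rev. Lett. **110**, 260405 (2013), arXiv:1301.7242.

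[4] D. González-Cuadra *et al.*, arXiv:1811.08392.

[5] D. Vanderbilt and R. D. King-Smith, Phys. Rev. B **48**, 4442 (1993).

[6] M. Pletyukhov, D. M. Kennes, K. Piasotski, J. Klinovaja, D. Loss and H. Schoeller, arXiv:2004.00463.

[7] Y. Tada and M. Oshikawa, arXiv:2302.00800.

[8] H. Tasaki, arXiv:2111.07335; see also Phys. Rev. Lett. **121**, 140604 (2018).

[9] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972); M. Aizenman, M. Laínz Valcázar and S. Warzel, arXiv:1609.02824.

[10] *Geometric Correlation Inequalities for the Quantum XY and Dimer models*, arXiv:2612.37706.

[11] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[12] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961); M. Oshikawa, M. Yamanaka and I. Affleck, Phys. Rev. Lett. **78**, 1984 (1997).

[13] Y. Hatsugai, J. Phys. Soc. Jpn. **75**, 123601 (2006).

[14] R. Resta, Phys. Rev. Lett. **80**, 1800 (1998); H. Watanabe and M. Oshikawa, Phys. Rev. X **8**, 021065 (2018).

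[15] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[16] J. C. Y. Teo, L. Fu and C. L. Kane, Phys. Rev. B **78**, 045426 (2008); R. Takahashi, Y. Tanaka and S. Murakami, arXiv:1910.08290.

[17] S. Kivelson and J. R. Schrieffer, Phys. Rev. B **25**, 6447 (1982).
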